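\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ep}{\operatorname{e}_p}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Av}{\operatorname*{Av}}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\newcommand{\es}[1]{\begin{equation}\begin{split}#1\end{split}\end{equation}}
\newcommand{\est}[1]{\begin{equation*}\begin{split}#1\end{split}\end{equation*}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corol}[lemma]{Corollary}
\numberwithin{equation}{section}

\title{On a question of Baker concerning the values $L(1,\chi)$}
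\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baker, Birch and Wirsing proved that the numbers $L(1,\chi)$, with $\chi$ a non-principal character modulo $q$, are linearly independent over $\Q$ if $(q,\varphi(q))=1$. Baker asked whether this remains true when $(q,\varphi(q))>1$. We show that it does whenever $(q,\varphi(q))$ is a sufficiently large prime $p$ with $\log p\geq(\log\log q)^{25}$.

In particular, the answer is affirmative for the square of every large prime, and for every large $q$ which is a product of two primes exceeding $q^\eps$.
\end{abstract}

\subjclass[2020]{11M20, 11J72 (primary), 11L07, 11R18 (secondary)}
\keywords{Chowla's problem, Baker's question, linear independence of Dirichlet $L$-values, exponential sums}

\maketitle

\section{Introduction}
Let $q\geq3$ and write $\xi_n:=e^{2\pi i/n}$. If $f:\Z\to\overline\Q$ has period $q$ and mean value zero, then the series
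\est{
L(1,f):=\sum_{n=1}^\infty\frac{f(n)}{n}
}
converges, and Chowla's problem is to decide when it vanishes. Chowla~\cite{Cho} treated odd rational-valued functions of prime period. Baker, Birch and Wirsing~\cite{BBW} proved that $L(1,f)\neq0$ if $f\neq0$ is supported on the integers coprime to $q$ and takes its values in a number field meeting $\Q(\xi_q)$ only in $\Q$. The characters modulo $q$ take their values in $\Q(\xi_{\varphi(q)})$, and so it follows that the numbers $L(1,\chi)$, with $\chi$ non-principal, are linearly independent over $\Q$ provided that $(q,\varphi(q))=1$. In 1975 Baker~\cite[p.~48]{Bak} asked whether this is still true when $(q,\varphi(q))>1$.

The problem has a transcendental part, coming from the even characters, and an algebraic part, coming from the odd ones. The first was settled by Murty and Murty~\cite{MM}, who showed for every $q$ that the values $L(1,\chi)$ with $\chi$ even and non-principal are linearly independent over $\overline\Q$ (see also~\cite{CGR}, and~\cite{Oka,CM} for criteria for the vanishing of $L(1,f)$). Bettin and Martin~\cite{BM} met the same division when studying the powers $L(1,\chi)^k$ for prime $q$. They treated the odd characters by Galois theory, under conditions on $(k,q-1)$, and the even ones by assuming Schanuel's conjecture. A proof of that conjecture has recently been announced (see~\cite[Remark~1]{Law}). We do not use it, and it has no bearing on the odd characters, for which $L(1,\chi)/\pi$ is algebraic.

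For the odd characters, the arguments of~\cite{Cho,BBW,BM} all rely on automorphisms which move $\xi_q$ while fixing the values of the characters. There are too few of these as soon as a prime $p\geq5$ divides both $q$ and $\varphi(q)$. Indeed, if $\theta$ is an odd character modulo $q$, then the $\frac{p-1}2$ numbers $L(1,\theta\psi)$, with $\psi$ even modulo $p$, are all proportional over $\Q(\xi_{\varphi(q)})$ (cf.\ Lemma~\ref{galois}). Thus the conclusion of the theorem of Baker, Birch and Wirsing is false over this field. We show that linear independence over $\Q$ holds nevertheless.

\begin{theo}\label{mt}
There is an absolute constant $p_0$ with the following property. Suppose that $(q,\varphi(q))$ is equal to $p$ or $2p$, where $p\geq p_0$ is a prime with
\es{\label{size}
\log p\geq(\log\log q)^{25}.
}
Then the numbers $L(1,\chi)$, with $\chi$ running over the non-principal characters modulo $q$, are linearly independent over $\Q$. The same holds over every number field $K$ with $K\cap\Q(\xi_{q\varphi(q)})=\Q$.
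\end{theo}

If $q=pp'$ with $p\leq p'$ prime, then $(q,\varphi(q))$ is $1$ or $p$. Together with~\cite{BBW} we thus obtain the following.

\begin{corol}\label{two}
Let $\eps>0$. Baker's question has an affirmative answer for every sufficiently large $q$ which is a product of two primes, not necessarily distinct, exceeding $q^\eps$. In particular, for all but finitely many primes $p$ the numbers $L(1,\chi)$, with $\chi$ non-principal modulo $p^2$, are linearly independent over $\Q$.
\end{corol}

Theorem~\ref{mt} is deduced from the next result, in which nothing is assumed on the factorization of $q$.

\begin{theo}\label{mt2}
Let $p\geq p_0$ be a prime divisor of $q$ satisfying~\eqref{size}, let $\theta$ be an odd character modulo $q$ and let $K$ be as in Theorem~\ref{mt}. Then the numbers $L(1,\theta\psi)$, with $\psi$ running over the even characters modulo $p$, are linearly independent over $K$.
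\end{theo}

We do not answer Baker's question for all $q$. Our method does not reach higher prime powers, and for small $p$ there is an obstacle to any argument based on the size of the conjugates.

\begin{prop}\label{near}
Let $\psi$ be the Legendre symbol modulo $5$. For every $\eps>0$ there are a multiple $q$ of $5$ and an odd character $\theta$ modulo $q$ such that all the conjugates of the algebraic number $L(1,\theta\psi)/L(1,\theta)$ are within $\eps$ of $1$.
\end{prop}

The quotient in Proposition~\ref{near} is a fixed element of $\Q(\xi_5)$ multiplied by factors $(\ell+\zeta)/(\ell-\zeta)$, with $\ell$ prime and $\zeta^{10}=1$. The usual conjectures on friable values of polynomials predict many multiplicative relations between such factors. It therefore seems possible that the quotient is rational for some very large $q$, and that a condition like~\eqref{size} is really needed. This is only a heuristic, and we prove nothing in this direction.

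We now describe the proof of Theorem~\ref{mt2}. Given a relation $\sum_\psi c_\psi L(1,\theta\psi)=0$, put $F:=\sum_\psi c_\psi\psi$. We apply all the automorphisms, including those which move the characters, and obtain
\es{\label{selfpower}
\sum_{(n,q)=1}\frac{\theta(n)^b}{n}F\big((n/b)^b\big)=0\qquad\text{for all $b$ coprime to $q\varphi(q)$},
}
where $n/b$ is computed modulo $p$. If the $b$ in the denominator could be varied independently of the exponents, M\"obius inversion would give $F=0$. We carry out the inversion anyway, and we are left with error terms containing additive characters modulo $p$. How these are estimated depends on where $F$ is concentrated.

On the residues of large multiplicative order we obtain cancellation from Bourgain's bound for sparse exponential sums~\cite{Bou}. The reduction to such sums is modelled on the treatment of Diffie--Hellman sums by Canetti, Friedlander and Shparlinski~\cite{CFS}. The residues of small order are too few to give cancellation, and they cannot be neglected, since small primes may have small order modulo $p$. For these we use the terms of~\eqref{selfpower} in which $n$ is a multiple of an auxiliary prime $\ell$ slightly smaller than $p$, and we average over $\ell$. This confines $F$ to dilates of the set of fractions of small height, and such a dilate contains only a small part of a subgroup.

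\subsubsection*{Notation}
We write $G:=(\Z/p\Z)^*$, $\ep(x):=e^{2\pi ix/p}$ and $\cL:=\log q$. The order of $x\in G$ is $\ord x$, the letter $h$ always denotes a divisor of $p-1$, $d(n)$ is the divisor function and $\Av$ denotes the average over a finite set. The symbol $o(1)$ refers to $p\to\infty$ and is uniform in all other parameters, subject to~\eqref{size}.

\section{The conjugates of $L(1,\chi)/\pi$}
Let $Q:=q\varphi(q)$. For $(b,Q)=1$ let $\sigma_b$ be the automorphism of $K(\xi_Q)$ which fixes $K$ and sends $\xi_Q$ to $\xi_Q^b$. It exists because $K\cap\Q(\xi_Q)=\Q$. Notice that $b$ is odd.

\begin{lemma}\label{galois}
For $\chi$ odd modulo $q$, let $y(\chi):=\frac{2qi}{\pi}L(1,\chi)$. Then $y(\chi)\in\Q(\xi_Q)$ and
\est{
\sigma_b(y(\chi))=\overline{\chi^b(b)}\,y(\chi^b).
}
\end{lemma}
\begin{proof}
The partial fraction expansion of the cotangent gives
\est{
y(\chi)=i\sum_{a=1}^{q-1}\chi(a)\cot\Big(\frac{\pi a}q\Big)=\sum_{a=1}^{q-1}\chi(a)\frac{1+\xi_q^a}{1-\xi_q^a}.
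}
We apply $\sigma_b$ and take $ab$ as the new variable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mt} assuming Theorem~\ref{mt2}]
Suppose $\sum_\chi c_\chi L(1,\chi)=0$ with $c_\chi\in K$. The odd characters contribute an algebraic multiple of $i\pi$. The even ones contribute a linear form, with algebraic coefficients, in real logarithms of positive algebraic numbers. Since $i\pi$ is not a rational combination of real numbers, Baker's theorem~\cite[Theorem~2.1]{Bak} shows that both contributions vanish. By the result of~\cite{MM} quoted above, $c_\chi=0$ for $\chi$ even.

For $b\equiv1\pmod{\varphi(q)}$, Lemma~\ref{galois} gives $\sum_{\chi}c_\chi\overline{\chi(b)}y(\chi)=0$. Modulo $q$, these $b$ run over the group of units congruent to $1$ modulo $(q,\varphi(q))$. By orthogonality, the sum of $c_\chi y(\chi)$ over the characters with any given restriction to this group is zero. Two odd characters have the same restriction exactly when their quotient is an even character modulo $p$. Theorem~\ref{mt2} now gives $c_\chi=0$ for $\chi$ odd.
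\end{proof}

\begin{proof}[Proof of Proposition~\ref{near}]
Let $\theta$ be a character of order $10$ modulo $11$, so that $\theta$ is odd. Given a finite set $S$ of primes $\ell\equiv2\pmod 5$, let $R_S$ be the quotient $L(1,\theta\psi)/L(1,\theta)$, both characters being taken modulo $q=55\prod_{\ell\in S}\ell$. Then
\est{
R_S=R_\emptyset\prod_{\ell\in S}\frac{\ell+\theta(\ell)}{\ell-\theta(\ell)}.
}
By Lemma~\ref{galois}, $R_\emptyset$ is fixed by $\sigma_b$ for $b\equiv1\pmod{10}$, and so $R_\emptyset\in\Q(\xi_5)^*$. In $\Q(\xi_5)\otimes\R\simeq\C^2$ the factor at $\ell$ is $\exp(2\theta(\ell)/\ell+O(\ell^{-3}))$. We can also write $R_\emptyset^{-1}=\exp(\sum_\zeta a_\zeta\zeta)$ with $a_\zeta\geq0$, where $\zeta$ runs over the tenth roots of unity. Let $x$ be large. By Dirichlet's theorem, for each $\zeta$ there is a finite set of primes $\ell>x$ with $\ell\equiv2\pmod5$, $\theta(\ell)=\zeta$ and $\sum2/\ell=a_\zeta+O(1/x)$. If $S$ is the union of these sets, then $R_S=1+O(1/x)$ in every embedding.
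\end{proof}

We now turn to Theorem~\ref{mt2}. Suppose that
\es{\label{rel}
\sum_{\psi}c_\psi L(1,\theta\psi)=0,\qquad c_\psi\in K,
}
and let $F:=\sum_\psi c_\psi\psi$, an even function on $G$. Write $Q=p^\alpha M$ with $p\nmid M$, so that $p-1$ divides $M$, and let $U:=(\Z/M\Z)^*$. We factor $\theta=\theta_0\theta_1$, where $\theta_0$ and $\theta_1$ are characters modulo $q$ of orders dividing $M$ and $p^\alpha$ respectively. Then $\theta_0$ is odd and $\theta_1$ is even.

We work in the space of functions on $U$, with the inner product $\langle v,v'\rangle:=\Av_{u\in U}v(u)\overline{v'(u)}$. For $x\in G$ let $v(x)$ be the function $u\mapsto F(x^u)$, and put $v(0):=0$. As $u$ varies, $x^u$ is equidistributed among the elements having the same order as $x$. Thus
\es{\label{nu}
\|v(x)\|=\nu(\ord x),\qquad\text{where }\ \nu(h)^2:=\Av_{\ord y=h}|F(y)|^2.
}
We set
\est{
\cM(D):=\sum_{\ord x\leq D}\|v(x)\|=\sum_{h\leq D}\varphi(h)\nu(h),\qquad V:=\sum_{x\in G}\|v(x)\|.
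}
By orthogonality and Cauchy's inequality we have
\es{\label{coef}
\sum_\psi|c_\psi|\leq\sum_{x\in G}|F(x)|\leq V.
}

Let $\rho(n)$ be the operator of multiplication by $u\mapsto\theta_0(n)^u$. If $\theta_1(n)$ is a $p$-th root of unity, we write $\theta_1(n)=\ep(\kappa(n))$ and define, for $t\in G$,
\est{
A(n,t):=\ep(\kappa(n)t)\rho(n).
}
For all other $n$, including those with $(n,q)>1$, we put $A(n,t):=0$. These operators have norm at most $1$ and depend only on $n$ modulo $q$.

\begin{lemma}\label{system}
If $\theta_1$ is principal, then $F=0$. In any case, for all $m\in\Z$ and $t\in G$ we have
\es{\label{sys}
\bigg\|\sum_{n\leq q^3}\frac1nA(mn,t)\,v(n/t)\bigg\|\ll Vq^{-2}.
}
\end{lemma}
\begin{proof}
We multiply~\eqref{rel} by $2qi/\pi$ and apply $\sigma_b$. By Lemma~\ref{galois} this gives~\eqref{selfpower}. The residues $t$ and $u$ of $b$ modulo $p^\alpha$ and $M$ can be chosen independently, and so
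\es{\label{exact}
\sum_{n\geq1}\frac{\theta_1(n)^t}{n}\rho(n)v(n/t)=0\qquad\text{for all }t\in(\Z/p^\alpha\Z)^*.
}
If $\theta_1$ is principal, evaluation at $u=1$ gives $\sum_\psi c_\psi\overline{\psi(t)}L(1,\theta\psi)=0$ for all $t$. Since $L(1,\theta\psi)\neq0$, all the $c_\psi$ vanish.

In general, we multiply~\eqref{exact} by $\theta_1(m)^t\rho(m)$ and average over the $t$ in a given class modulo $p$. This removes the terms in which $\theta_1(mn)$ has order at least $p^2$, and leaves
\est{
\sum_{n\geq1}\frac1nA(mn,t)v(n/t)=0.
}
The function $n\mapsto A(mn,t)v(n/t)$ is odd and $q$-periodic, so its sum over any interval has norm at most $qV$. Thus~\eqref{sys} follows by partial summation.
\end{proof}

\section{Residues of large and of small order}
We shall use the following theorem of Bourgain~\cite[Theorem~2]{Bou}. For every $\eps>0$ there is $\delta'>0$ such that, for large $p$,
\es{\label{bourgain}
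\bigg|\sum_{j=1}^{J}\ep\big(a_1\vartheta_1^j+\dots+a_4\vartheta_4^j\big)\bigg|\leq Jp^{-\delta'}
}
whenever $J>p^\eps$, $a_i,\vartheta_i\in G$, and all the $\vartheta_i$ and all the $\vartheta_i/\vartheta_l$ with $i\neq l$ have order greater than $p^\eps$. For a function $f$ on $G$ we write $\|f\|_2^2:=\sum_{x\in G}|f(x)|^2$.

\begin{lemma}\label{bilinear}
For every $\eta>0$ there is $\delta\in(0,\eta]$ such that the following holds for large $p$. Let $c,k\in G$ and let $z\in\C$ satisfy $z^M=1$. Let $f,g:G\to\C$, with $f$ supported on the elements of order at least $p^\eta$. Then
\est{
\bigg|\sum_{s\in G}\ep(c/s)\Av_{u\in U}z^ug\big((ks)^u\big)\overline{f(s^u)}\bigg|\leq\frac{M}{\varphi(M)}\,p^{-\delta}\|f\|_2\|g\|_2.
}
\end{lemma}
\begin{proof}
Call the sum $\Sigma$, and let $\overline u$ be the inverse of $u$ modulo $M$. With $a=s^u$ we have
\est{
\Sigma=\Av_{u\in U}\sum_{a\in G}\overline{f(a)}\,g(ak^u)z^u\ep(ca^{-\overline u}).
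}
We replace $a$ by $ak^x$, average over $x$ modulo $M$ and put $y=x+u$. This gives
\est{
\Sigma=\frac M{\varphi(M)}\sum_{a\in G}\ \Av_{x,y\bmod M}\overline{f(ak^x)z^x}\,g(ak^y)z^y\,\Phi_a(x,y),
}
where $\Phi_a(x,y):=\ep(c(ak^x)^{-\overline{u}})$ if $u=y-x$ is in $U$, and $\Phi_a(x,y):=0$ otherwise. Define $B(a)\geq0$ by
\est{
B(a)^4:=\Av_{x,x'}\Big|\Av_y\Phi_a(x,y)\overline{\Phi_a(x',y)}\Big|^2.
}
By two applications of Cauchy's inequality, the average over $x,y$ in $\Sigma$ has modulus at most
\est{
B(a)\Big(\Av_x|f(ak^x)|^2\Big)^{1/2}\Big(\Av_y|g(ak^y)|^2\Big)^{1/2}.
}
We have $\Phi_{ak}(x,y)=\Phi_a(x+1,y+1)$, and so $B(ak)=B(a)$. Applying Cauchy's inequality to the sum over $a$, we see that it suffices to prove $B(a)\leq p^{-\delta}$ when $h:=\ord a\geq p^\eta$.

For $j\in U$ we have $\Phi_{a^j}(jx,jy)=\Phi_a(x,y)$. Thus $B$ takes the same value at all the $\varphi(h)$ elements of order $h$, and
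\est{
B(a)^4\leq\frac1{\varphi(h)}\sum_{j=1}^hB(a^j)^4.
}
We expand the square in the definition of $B(a^j)^4$ and sum over $j$ first. A quadruple $(x,x',y,y')$ contributes only if the four residues
\est{
u_1=y-x,\qquad u_2=y-x',\qquad u_3=y'-x,\qquad u_4=y'-x'
}
are in $U$. In that case the sum over $j$ is of the form~\eqref{bourgain}, with $J=h$, $\vartheta_i=a^{-\overline{u_i}}$ and coefficients $a_i\in G$. Each $\vartheta_i$ has order $h$, and $\vartheta_i/\vartheta_l$ has order $h/(h,u_i-u_l)$. As the quadruple runs over $(\Z/M\Z)^4$, each of the six differences $u_i-u_l$ is equidistributed modulo $M$. Hence the proportion of quadruples for which some $(h,u_i-u_l)$ is at least $\sqrt h$ does not exceed $6d(h)/\sqrt h$. To the others we apply~\eqref{bourgain} with $\eps=\eta/3$. We obtain
\est{
B(a)^4\leq\frac h{\varphi(h)}\Big(p^{-\delta'}+\frac{6d(h)}{\sqrt h}\Big),
}
and the lemma follows.
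\end{proof}

For $1\leq Y<p$, let $\cF(Y)\subseteq G$ be the set of the residues $a/b$ with $1\leq|a|\leq Y$ and $1\leq b\leq Y$. It is closed under inversion. Let $R(h,Y)$ be the largest number of elements which the subgroup of order $h$ has in common with a set $\gamma\cF(Y)$, $\gamma\in G$. The second bound below, together with its proof, is due to Bourgain, Konyagin and Shparlinski~\cite{BKS}.

\begin{lemma}\label{count}
If $j\geq2$ is an integer with $2Y^{2j}<p$, then
\est{
R(h,Y)\leq\frac{2h}j+2\qquad\text{and}\qquad R(h,Y)\ll_\eps h^{1/2}Y^\eps\quad\text{for every }\eps>0.
}
\end{lemma}
\begin{proof}
Write $R=R(h,Y)$. There are $R$ reduced fractions, with numerator and denominator bounded by $Y$, which lie in one coset of the subgroup of order $h$. At least half of them have the same sign, and we let $\cB$ be the set of their absolute values. As $2Y^{2j}<p$, distinct products of $j$ elements of $\cB$ remain distinct modulo $p$, and they lie in one coset. Hence there are at most $h$ such products, and the same holds for products of two elements. A set of $r$ positive reals has at least $j(r-1)+1$ products of $j$ elements, and this gives the first bound.

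For the second we may assume that $Y$ is large in terms of $\eps$. Let $\cB(r_1,r_2)$ be the set of $a/b\in\cB$ with $r_1\mid a$ and $r_2\mid b$. Choose $r_1,r_2$ maximizing $|\cB(r_1,r_2)|(r_1r_2)^\eps$ and put $\cC:=\frac{r_2}{r_1}\cB(r_1,r_2)$. Then $|\cC|\geq|\cB|Y^{-2\eps}$. By maximality, any integer $r\geq1$ divides the numerators of at most $r^{-\eps}|\cC|$ elements of $\cC$, and similarly for the denominators. Given $a/b\in\cC$, the number of $a'/b'\in\cC$ with $(a,b')>Y^\eps$ or $(a',b)>Y^\eps$ is therefore at most
\est{
(d(a)+d(b))Y^{-\eps^2}|\cC|\leq\tfrac12|\cC|.
}
For the remaining pairs $(aa',bb')\leq Y^{2\eps}$, so that a given rational number is the product of $O_\eps(Y^{3\eps})$ of them. It follows that $h\gg_\eps|\cC|^2Y^{-3\eps}\gg R^2Y^{-7\eps}$.
\end{proof}

\section{The vanishing of $F$}
By Lemma~\ref{system} we may assume that $\theta_1$ is not principal. From now on we use only that the $c_\psi$ are complex numbers for which~\eqref{sys} holds, and so we are free to multiply $F$ by a constant. We put
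\est{
w(D):=\exp\big((\log D)^{1/20}\big)\qquad(D\geq1).
}
By~\eqref{size} we have
\es{\label{logs}
\log p\leq\cL\leq\exp\big((\log p)^{1/25}\big)=w(p)^{o(1)}.
}
A star on a sum over $m,n$ indicates that $\theta_1(mn)$ is a primitive $p$-th root of unity. In such a sum we have $(mn,q)=1$, $mn\geq2$ and $\kappa(mn)\in G$.

We invert~\eqref{sys} in two ways. The first is suited to the residues of large order.

\begin{lemma}\label{inv1}
Let $X:=\exp(\cL^3)$ and $\beta(m):=\mu(m)e^{-m/X}/m$. For $s\in G$ let
\est{
W(s):=\sumstar_{m\geq1,\ n\leq q^3}\frac{\beta(m)}n\ep\Big(\frac{\kappa(mn)}{ms}\Big)\rho(mn)v(mns).
}
Then $\sum_{s\in G}\|v(s)+W(s)\|\ll V\cL^4/p$.
\end{lemma}
\begin{proof}
Let $\chi$ be a non-real character modulo $q$. There is a small absolute constant $c>0$ such that $L(1+z,\chi)$ has no zeros, and $1/L(1+z,\chi)\ll\log(q(|\Im z|+4))$, in the region $\Re z\geq-c/\log(q(|\Im z|+4))$; see~\cite[Theorems~11.3 and~11.4]{MV}. We have
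\est{
\sum_{m\geq1}\beta(m)\chi(m)=\frac1{2\pi i}\int_{(1)}\frac{\Gamma(z)X^z}{L(1+z,\chi)}\,dz,
}
and we move the contour to the boundary of this region. There $|X^z|\leq1$, and $|X^z|\leq\exp(-c\cL^2/3)$ if $|\Im z|\leq q$. Thus the sum is $1/L(1,\chi)+O(q^{-3})$, and so
\es{\label{moll}
\bigg(\sum_{m\geq1}\beta(m)\chi(m)\bigg)\bigg(\sum_{n\leq q^3}\frac{\chi(n)}n\bigg)=1+O(\cL q^{-2}).
}

Now we take $t=1/(ms)$ in~\eqref{sys}, multiply by $\beta(m)$ and sum over $m$ coprime to $q$. As $\sum_m|\beta(m)|\ll\cL^3$, we get
\es{\label{split}
\|W_0(s)+W(s)\|\ll V\cL^3q^{-2},
}
where $W_0(s)$ is the contribution of the terms with $\theta_1(mn)=1$. If $P\geq p$ is the order of $\theta_1$, then $W_0(s)$ is the average over $j$ modulo $P$ of
\est{
W_{0,j}(s):=\sum_{m\geq1,\ n\leq q^3}\frac{\beta(m)}n\theta_1^j(mn)\rho(mn)v(mns).
}
The value of $W_{0,j}(s)$ at $u\in U$ is the sum over $\psi$ of $c_\psi\psi(s^u)$ times the left hand side of~\eqref{moll}, with $\chi=\theta_1^j(\theta_0\psi)^u$. For $j\not\equiv0$ the order of $\chi$ is divisible by $p$, and so~\eqref{moll} and~\eqref{coef} give $\|W_{0,j}(s)-v(s)\|\ll V\cL q^{-2}$. For $j\equiv0$ we use the trivial bound $\sum_s\|W_{0,0}(s)-v(s)\|\ll V\cL^4$. Since $q\geq p$, it follows that $\sum_s\|W_0(s)-v(s)\|\ll V\cL^4/p$, and we conclude by~\eqref{split}.
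\end{proof}

The second inversion is useful at the points where $\|v(s)\|$ is not much smaller than $V$.

\begin{lemma}\label{inv2}
Let $p$ be large and suppose that $\max(V,w(p))\leq Z\leq p^{1/600}$. Then for every $s\in G$ we have
\est{
\|v(s)\|\leq\sumstar_{\substack{mn\leq Z^{10}\\ \kappa(mn)/(ms)\in\cF(Z^{16})}}\frac{\|v(mns)\|}{mn}+Z^{-3}.
}
\end{lemma}
\begin{proof}
Put $N:=Z^{10}$ and $T:=pZ^{-6}\geq p^{0.99}$, and let $\cP$ be the set of primes in $(T,2T]$. By~\eqref{logs}, the quantities $\cL$, $\log p$ and $T/|\cP|$ are all $Z^{o(1)}$. For $m\leq N$ coprime to $q$ and $\ell\in\cP$, let
\est{
S_m(\ell):=\sum_{n\leq N}\frac1nA\Big(mn,\frac\ell{ms}\Big)v(mns).
}
We first show that
\es{\label{claim}
\Av_{\ell\in\cP}\|S_m(\ell)\|\leq Z^{-5+o(1)}.
}

Write $x=ms$. We say that $\ell$ is bad if $\ell\mid q$, or if $\ord(nx/\ell)<p^{2/3}$ for some $n\leq p^{1/4}$. There are at most $d(p-1)p^{2/3}$ elements of order less than $p^{2/3}$, and hence at most $p^{11/12+o(1)}$ bad primes. Since $\|S_m(\ell)\|\leq V$, their contribution to~\eqref{claim} is $O(Zp^{-0.07})=O(Z^{-5})$.

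If $\ell$ is not bad, we apply~\eqref{sys} with $t=\ell/x$ and with $m$ replaced by $m/\ell$ modulo $q$, and we multiply by $\ell$. The terms $n=\ell n'$ with $n'\leq N$ give exactly $S_m(\ell)$. Grouping terms according to their class modulo $p$, we see that those with $n'>N$ contribute $O(V/N+V\cL/p)$, and that those with $\ell\nmid n$ and $n>p$ contribute $O(VT\cL/p)$. Therefore
\es{\label{noise}
\|S_m(\ell)\|\leq Z^{-5+o(1)}+2T\sum_{n<p,\ \ell\nmid n}\frac{\|v(nx/\ell)\|}n.
}
We sum the last sum over the primes $\ell$ which are not bad, and distinguish two ranges for $n$.

Let $n\leq p^{1/4}$, so that $nx/\ell$ has order $h\geq p^{2/3}$. By the P\'olya--Vinogradov inequality, the number of integers $\ell\in(T,2T]$ with $(nx/\ell)^h=1$ in $G$ is $\ll hT/p+\sqrt p\log p\ll hT/p$. By~\eqref{nu}, this range contributes
\est{
\ll\sum_{n\leq p^{1/4}}\frac1n\cdot\frac Tp\sum_hh\nu(h)\ll\frac{VT}p(\log p)^2\leq Z^{-5+o(1)}.
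}

For the other range, fix $y\in G$ and consider the pairs $(n,\ell)$ with $H<n\leq2H$, $\ell\in\cP$, $\ell\nmid n$ and $n\equiv y\ell\pmod p$. The rational numbers $n/\ell$ are distinct and lie in $(0,2H/T]$. Any two of them differ by at least $p/(4T^2)$, because $p$ divides $n\ell'-n'\ell$. Thus there are at most $1+8HT/p$ such pairs. Summing over $y$ and over $H=2^ip^{1/4}<p$, we find that the range $p^{1/4}<n<p$ contributes
\est{
\ll\sum_{y\in G}\|v(yx)\|\Big(p^{-1/4}+\frac Tp\log p\Big)\leq Z^{-5+o(1)}.
}
Inserting these two bounds in~\eqref{noise} we obtain~\eqref{claim}.

We now multiply $S_m(\ell)$ by $\mu(m)/m$, sum over $m$ and average over $\ell$. By~\eqref{claim},
\es{\label{mob}
\bigg\|\sum_{\substack{m,n\leq N\\(mn,q)=1}}\frac{\mu(m)}{mn}\Av_{\ell\in\cP}A\Big(mn,\frac\ell{ms}\Big)v(mns)\bigg\|\leq Z^{-5+o(1)}.
}
Since $N^2<p$ and $d(k)\leq2\sqrt k$, the terms with $mn>N$ contribute at most $2VN^{-1/2}\leq2Z^{-4}$. If $mn=k\leq N$ and $\theta_1(k)=1$, then the operator is $\rho(k)$ and does not depend on $m$. By M\"obius inversion these terms add up to $v(s)$. What remains is the starred sum over $mn\leq N$, each term carrying the factor
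\est{
\Av_{\ell\in\cP}\ep(r\ell),\qquad r:=\frac{\kappa(mn)}{ms}\in G.
}
We regard $r$ as an integer. By Dirichlet's approximation theorem there are coprime integers $a,b$ with $1\leq b\leq TZ^{-10}$ and $|br/p-a|\leq Z^{10}/T$. If $b\leq Z^{10}$, then $0<|br-ap|\leq Z^{16}$ and so $r\in\cF(Z^{16})$. In this case we bound the factor by $1$. If $b>Z^{10}$, Vinogradov's estimate~\cite[Chapter~25]{Dav} gives
\est{
\Av_{\ell\in\cP}\ep(r\ell)\ll\big(b^{-1/2}+T^{-1/5}+(b/T)^{1/2}\big)(\log p)^4\leq Z^{-5+o(1)}.
}
As $\sum_{k\leq N}d(k)\|v(ks)\|/k\leq V$, the latter terms contribute at most $Z^{-4+o(1)}$ to~\eqref{mob}. All the errors add up to less than $Z^{-3}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mt2}]
Suppose that $F\neq0$. Choose an integer $E\in[1,p]$ for which $\cM(E)/w(E)$ is largest, and normalize $F$ so that $\cM(E)=1$. Then
\es{\label{ext}
\cM(D)\leq\frac{w(D)}{w(E)}\quad\text{for all }D\geq1,\qquad\text{and so}\qquad V\leq w(p)=p^{o(1)}.
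}
We obtain a contradiction for large $p$ in each of three ranges for $E$.

\medskip
First, assume $E\geq p^{1/600}$. Let $\delta$ be given by Lemma~\ref{bilinear} with $\eta=1/1200$, and put $D:=Ep^{-\delta}\geq p^\eta$. By~\eqref{ext} and the mean value theorem,
\es{\label{drop}
\cM(D)\leq\exp\big(-\tfrac\delta{20}(\log p)^{1/20}\big).
}
Let $f(x):=F(x)/\nu(\ord x)$ if $D<\ord x\leq E$ and $\nu(\ord x)\neq0$, and let $f(x):=0$ otherwise. The functions $f_s:u\mapsto f(s^u)$ have norm at most $1$, and
\est{
\sum_{s\in G}\langle v(s),f_s\rangle=1-\cM(D).
}
Let $g$ be equal to $F$ on the elements of order greater than $D$, and to $0$ elsewhere. We have
\est{
\|f\|_2^2\leq\sum_{h\leq E}\varphi(h)\leq Ep^{o(1)},\qquad\|g\|_2\leq\sum_{h>D}\varphi(h)^{1/2}\nu(h)\leq D^{-1/2}p^{o(1)}.
}
Consider the term $(m,n)$ of $\sum_s\langle W(s),f_s\rangle$, without its coefficient $\beta(m)/n$. The $s$ with $\ord(mns)\leq D$ contribute at most $\cM(D)$. The other $s$ give the sum in Lemma~\ref{bilinear}, with $k=mn$, $c=\kappa(mn)/m$ and $z=\theta_0(mn)$. Since $M/\varphi(M)\ll\cL$, this sum has modulus at most $p^{-\delta+o(1)}(E/D)^{1/2}=p^{-\delta/2+o(1)}$. The coefficients satisfy $\sum_{m,n}|\beta(m)|/n\ll\cL^4$, and so Lemma~\ref{inv1} gives
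\est{
1-\cM(D)\ll\cL^4\big(\cM(D)+p^{-\delta/2+o(1)}+V/p\big).
}
By~\eqref{logs} and~\eqref{drop} the left hand side tends to $1$ and the right hand side to $0$, which is absurd.

\medskip
Next, assume $w(p)\leq E<p^{1/600}$. We apply Lemma~\ref{inv2} with $Z=E$, put $Y:=E^{16}$ and sum over the elements $s$ of order at most $E$, of which there are at most $E^2$. The condition $\kappa(mn)/(ms)\in\cF(Y)$ is equivalent to $mns\in n\kappa(mn)\cF(Y)$. Thus
\es{\label{mid}
1-E^{-1}\ll(\log E)^2\bigg(\cM(\sqrt E)+\sum_{h>\sqrt E}R(h,Y)\nu(h)\bigg).
}
By~\eqref{ext} we have $\cM(\sqrt E)\leq\exp(-c(\log E)^{1/20})$ with $c=1-2^{-1/20}$. Since $2Y^4<p$, Lemma~\ref{count} gives $R(h,Y)\ll h^{1/2}E^{1/100}\ll\varphi(h)h^{-1/3}$ for $h>\sqrt E$. Splitting into dyadic intervals and using~\eqref{ext} again, we see that the sum over $h$ is
\est{
\ll\sum_{i\geq0}\big(2^i\sqrt E\big)^{-1/3}w\big(2^{i+1}\sqrt E\big)\ll E^{-1/7}.
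}
As $E\geq w(p)$ tends to infinity with $p$, this contradicts~\eqref{mid}.

\medskip
Finally, assume $E<w(p)$. We apply Lemma~\ref{inv2} with $Z=w(p)$, and we write $Y:=Z^{16}$ and $\lambda:=\log p$. Let
\est{
\nu_0:=\max_h\nu(h),\qquad\nu_1:=\max_{h>\lambda^{2/5}}\nu(h).
}
Since $\cM(E)=1$, we have $\nu_0\geq E^{-2}\geq Z^{-2}$. Also, $\sum_{mn\leq Z^{10}}1/(mn)\ll\lambda^{1/10}$.

An integer $k$ with $2\leq k\leq Z^{10}$ has order at least $\lambda/\log k\geq\lambda^{19/20}/10>\lambda^{4/5}$ in $G$. Hence $s$ and $ks$ cannot both have order at most $\lambda^{2/5}$. Applying Lemma~\ref{inv2} to the elements $s$ of order at most $\lambda^{2/5}$, we deduce that
\es{\label{low1}
\nu_0\ll\lambda^{1/10}\nu_1+Z^{-3}.
}
Now let $h>\lambda^{2/5}$. The first bound of Lemma~\ref{count}, with $j=\lfloor\lambda/(3\log Y)\rfloor\gg\lambda^{19/20}$, gives
\est{
\frac{R(h,Y)}{\varphi(h)}\ll\frac h{\varphi(h)}\Big(\frac1j+\frac1h\Big)\ll\lambda^{-2/5}\log\lambda.
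}
For given $m,n$, this bounds the proportion of the elements $s$ of order $h$ with $\kappa(mn)/(ms)\in\cF(Y)$. Averaging Lemma~\ref{inv2} over the elements of order $h$, we obtain
\es{\label{low2}
\nu_1\ll\lambda^{-3/10}(\log\lambda)\,\nu_0+Z^{-3}.
}
From~\eqref{low1} and~\eqref{low2} we get $\nu_0\ll\lambda^{-1/5}(\log\lambda)\nu_0+\lambda^{1/10}Z^{-3}$. For large $p$ this gives $\nu_0\ll\lambda^{1/10}Z^{-3}$, which contradicts $\nu_0\geq Z^{-2}$.

\medskip
Thus $F=0$, and all the coefficients in~\eqref{rel} vanish.
\end{proof}

\end{document}
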